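\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\rate}{\mathbb I}
\newcommand{\B}{\mathbb B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random projections in growing dimension]{Random projections of the cube and of product measures in growing dimension}
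\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cube, large deviations, $\ell_p^n$-balls, phase transition, random projections, random sections, Stiefel manifold}
\subjclass[2020]{Primary: 60F10. Secondary: 52A23, 60B20, 82B44}

\begin{abstract}
Kabluchko, Prochno and Th\"ale proved an almost sure large deviations principle for random $d$-dimensional projections of a product measure $\nu^{\otimes n}$, for fixed $d$ and under an integrability condition on $\nu$. We show that for fixed $d$ the condition can be dropped. Under the condition, we characterize the sequences $d=d_n\le n$ for which the principle remains valid, and we identify the correction to the rate function of the norm in the other sublinear dimensions. For tails $e^{-t^p/p}$ and for $\ell_p^n$-balls, $1<p<2$, this leads to the complete phase diagram of the norm, with a transition at $d\asymp n^{2-2/p}$, and answers a question of Lopatto, Ramanan and Xie. When $d$ is proportional to $n$, we compute the exponential rate of the projected density for every even log-concave $\nu$ of bounded support. A special case is the volume of random affine sections of the cube.
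\end{abstract}

\maketitle

\section{Introduction \& Main Results}

\subsection{General introduction}

At the scale of the central limit theorem, typical low-dimensional marginals of very different high-dimensional measures look alike. Their tails do not. Gantert, Kim and Ramanan \cite{GKR16,GKR17} made this precise through large deviations principles (LDPs) for one-dimensional random projections of product measures and $\ell_p^n$-balls. Such results are called annealed if one averages over the projection, and quenched or almost sure if the projection is frozen. The annealed theory is available in all dimensions $d=d_n\le n$, see \cite{APT,KLR}.

Less is known in the quenched case. Kabluchko, Prochno and Th\"ale \cite{KPT} treated product measures in a fixed dimension $d$, assuming that the logarithmic moment generating function is integrable against all Gaussian weights. Kim and Ramanan \cite{KR} covered $\ell_p^n$-balls, again for fixed $d$. The strongest result in growing dimension that we know of is due to Lopatto, Ramanan and Xie \cite{LRX}, who built on ideas of Comets and Dembo \cite{CD}. It applies when $d_n=o(n)$ to $\ell_p^n$-balls with $p\ge2$ and to a class of sub-Gaussian product measures. The first two open problems in \cite{LRX} are the case $1<p<2$, for which a phase transition in $d_n$ is predicted, and the case of dimensions proportional to $n$.

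In this paper we remove the hypothesis from the theorem of \cite{KPT}, find the exact range of dimensions in which that theorem holds, and describe what replaces it outside this range. For the norm of the projection, this solves the first problem of \cite{LRX}. Towards the second, we determine how the mass of the cube is distributed in a projection of proportional dimension. Remark \ref{rmk:open} lists what is left open.

\subsection{Main results}

Let $1\le d=d_n\le n$, let $G$ be a $d\times n$ matrix with independent standard Gaussian entries, and put $I^*=(GG^*)^{-1/2}G$. Then $I$ is uniformly distributed on the Stiefel manifold of orthonormal $d$-frames in $\R^n$, see \cite{KPT}. The matrices are defined on one probability space, and ``almost surely'' refers to this space. Except in Theorem \ref{thm:fixed}, their joint law for different $n$ is arbitrary.

Let $\nu$ be a probability measure on $\R$ which is not a point mass, and let $X=(X_1,\dots,X_n)$ have law $\nu^{\otimes n}$. We write $\sP$ and $\sE$ for probability and expectation over $X$ with the matrix frozen. We study
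\[
Y_n=\frac1{\sqrt n}I^*X\qquad\text{and its law}\qquad\mu_n=\sP(Y_n\in\cdot\,).
\]
With $g\sim\mathcal N(0,1)$, define
\[
K(u)=\log\int_\R e^{ux}\,\nu(\dint x),\qquad \Psi(s)=\E K(sg),\qquad \Psi^*(r)=\sup_{s\in\R}\,[rs-\Psi(s)].
\]
The functions $\Psi$ and $\Psi^*$ are even, convex and lower semi-continuous, take values in $[0,\infty]$ and vanish at $0$. For $y\in\R^d$ put $\Lambda^*(y)=\Psi^*(|y|)$, where $|\cdot|$ is the Euclidean norm. The hypothesis of \cite[Theorem 1.3]{KPT} is equivalent to
\begin{equation}\label{H}
\Psi(s)<\infty\qquad\text{for all }s\in\R.\tag{H}
\end{equation}
In the setting of that theorem it is not needed.

\begin{thm}\label{thm:fixed}
Let $\nu$ be arbitrary and $d$ fixed, and let the matrices $G$ be the upper left corners of one infinite Gaussian array. Then, almost surely, $(\mu_n)$ satisfies a full LDP with speed $n$ and rate function $\Lambda^*$. The rate function is good if and only if $\Psi$ is finite near $0$.
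\end{thm}

Next we let $d$ grow. The admissible growth is governed by the following truncated sub-Gaussian constant:
\[
\omega(x)=\sup_{0\le t\le x}\frac{t^2}{1+h(t)},\qquad\text{where}\quad h(t)=-\log\sP(|X_1|\ge t).
\]
For $A\subseteq\R^d$ let $A^{\eps}$ be the closed $\eps$-neighbourhood of $A$, and let $A^{-\eps}$ be the set of centres of the closed $\eps$-balls contained in $A$.

\begin{thm}\label{thm:sharp}
Assume \eqref{H}. For any sequence $1\le d_n\le n$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $d_n\,\omega(n/\sqrt{d_n})=o(n)$.
\item Almost surely, $|Y_n|$ satisfies an LDP on $[0,\infty)$ with speed $n$ and rate function $\Psi^*$.
\item Almost surely, for all $\eps>0$ and all sequences of Borel sets $A_n\subseteq\R^{d_n}$,
\[
-\limsup_{n\to\infty}\inf_{A_n^{-\eps}}\Lambda^*\le\liminf_{n\to\infty}\frac{\log\mu_n(A_n)}n
\le\limsup_{n\to\infty}\frac{\log\mu_n(A_n)}n\le-\liminf_{n\to\infty}\inf_{A_n^{\eps}}\Lambda^*.
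\]
\end{enumerate}
\end{thm}

The sets in (iii) may depend on the projection. If $d=o(n)$ but (i) fails, a small number of very large coordinates of $X$ can move $Y_n$ at a competitive cost. Their effect is captured by
\[
R_n=\frac{\sqrt d}{n}\,|X|,
\]
a variable which does not involve the projection.

\begin{thm}\label{thm:conv}
Assume \eqref{H} and $d=o(n)$. If $R_n$ satisfies an LDP with speed $n$ and good rate function $J$, then, almost surely, $|Y_n|$ satisfies an LDP with speed $n$ and good rate function
\[
\rate(r)=\inf_{\rho\ge0}\big[\Psi^*(r-\rho)+J(\rho)\big],\qquad r\ge0.
\]
\end{thm}

Proposition \ref{prop:decouple} below contains two-sided estimates which need no assumption on $R_n$. For tails of Weibull type we can cover all dimensions.

\begin{thm}\label{thm:phase}
Let $1<p<2$ and $1/p+1/q=1$, and suppose that $h(t)\sim t^p/p$ as $t\to\infty$. Put $\kappa_n=d_n/n^{2-2/p}$ and $m_2=\sE X_1^2$. Almost surely, $|Y_n|$ satisfies an LDP as follows.
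\begin{enumerate}[\rm(a)]
\item If $\kappa_n\to\kappa\in[0,\infty)$, the speed is $n$ and the rate function is
\[
\rate_\kappa(r)=\sup_{s\ge0}\Big[rs-\Psi(s)-\frac{(\sqrt\kappa\,s)^q}{q}\Big].
\]
\item If $\kappa_n\to\infty$ and $d=o(n)$, the speed is $(n/\sqrt d)^p$ and the rate function is $r^p/p$.
\item If $d/n\to\alpha\in(0,1]$, the speed is $n^{p/2}$. The rate function is $\frac1p(r^2/\alpha-m_2)^{p/2}$ for $r^2\ge\alpha m_2$ and $+\infty$ otherwise.
\end{enumerate}
Now let $X$ instead be uniform on $\{x\in\R^n:\|x\|_p^p\le n\}$, and compute $\rate_\kappa$ and $m_2$ for the density proportional to $e^{-|x|^p/p}$. Then {\rm(b)} and {\rm(c)} hold unchanged, and {\rm(a)} holds with the rate function which vanishes at $0$ and equals $\sup_{\lambda>0}[\lambda\log r-\Gamma(\lambda)]$ for $r>0$, where
\[
\Gamma(\lambda)=\sup_{t>0}\big[\lambda\log t-\rate_\kappa(t)\big]-\frac{(1+\lambda)\log(1+\lambda)-\lambda}{p}.
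\]
\end{thm}

The large coordinates act as in the classical big jump principle \cite{Nagaev,GRR}. Part (c) reduces to the annealed problem, compare \cite{APT}, while (a) and (b) locate the transition predicted in \cite{LRX}.

Finally, we turn to bounded coordinates in proportional dimension. If $\nu$ has density $f$, then $I^*X$ has density
\[
D_n[f](z)=\int_{\{x\,:\,I^*x=z\}}\prod_{j=1}^nf(x_j)\,\vol_{n-d}(\dint x),\qquad z\in\R^d.
\]
For $\alpha\in(0,1)$ and $r>0$ define
\begin{multline}\label{eq:Phi}
\Phi[f](r)=\inf_{s>0}\sup_{u>0}\bigg\{\E\log\int_\R e^{sgx-\frac{\alpha x^2}{2u}}f(x)\,\dint x
-\frac{s^2u}2-\frac{(1-\alpha)r^2}{2u}\\
-\frac\alpha2\log(2\pi u)-\frac{1-\alpha}2\log(1-\alpha)\bigg\}.
\end{multline}
Putting $\alpha=0$ in this expression gives $\inf_{s>0}[\Psi(s)-sr]=-\Psi^*(r)$, the exponent of \cite{KPT}.

\begin{thm}\label{thm:linear}
Let $f$ be an even log-concave density with bounded support, and let $d/n\to\alpha\in(0,1)$. There is $r_\alpha\in(0,\infty)$ such that $\Phi[f]$ is finite and concave on $(0,r_\alpha)$ and equals $-\infty$ on $(r_\alpha,\infty)$. For every deterministic sequence $y_n\in\R^{d}$ with $|y_n|\to r\in(0,\infty)\setminus\{r_\alpha\}$,
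\[
\frac1n\log D_n[f](\sqrt n\,y_n)\longrightarrow\Phi[f](r)\qquad\text{almost surely}.
\]
\end{thm}

The proof identifies $D_n$ with the partition function of a model of Shcherbina--Tirozzi type \cite{ST}, \cite[Chapter 3]{Tal}, and follows the cavity scheme developed for that model. The closest earlier result is that of Barbier, Chen, Panchenko and S\'aenz \cite{BCPS}. They have a smooth potential and a Gaussian confining term, and they assume that the replica-symmetric equations have a unique solution. A max--min formula for smooth concave potentials was recently proved in \cite{CCM}. Our model has no confining term and has hard constraints, and we prove the uniqueness that we need.

\begin{rmk}\label{rmk:open}
In growing dimension without \eqref{H}, we prove only the lower bound (Proposition \ref{prop:lower}). In proportional dimension we do not treat the local problem beyond the log-concave case, nor the LDP for $|Y_n|$ with general sub-Gaussian $\nu$. The latter is a spin glass problem. For the uniform distribution on $\{-1,1\}$, the limit of $\frac1n\log\sE e^{tn|Y_n|^2}$ is given by the main theorem of the preprint \cite{OAI}, which we do not use.
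\end{rmk}

Section \ref{sec:special} illustrates the theorems and Section \ref{sec:prelim} collects tools. As in \cite{KPT}, we first work with the Gaussian matrix (Section \ref{sec:gauss}) and then pass to the Stiefel manifold (Section \ref{sec:uniform}), which proves Theorems \ref{thm:fixed}--\ref{thm:conv}. Theorems \ref{thm:phase} and \ref{thm:linear} are proved in Sections \ref{sec:phase} and \ref{sec:linear}.

\section{Some special cases}\label{sec:special}

\subsection{Sub-Gaussian and Weibull tails}
The function $\omega$ is bounded exactly when $\nu$ is sub-Gaussian, and then condition (i) reads $d=o(n)$. So the range in \cite{LRX} is optimal, and no regularity of $\nu$ is needed. If $h(t)\sim t^p/p$ with $1<p<2$, then $K(u)=O(1+|u|^q)$, so \eqref{H} holds. Here $\omega(x)\asymp x^{2-p}$, and (i) reads $d=o(n^{2-2/p})$. Indeed, the columns of $I^*$ have length about $\sqrt{d/n}$. One coordinate of order $n/\sqrt d$ therefore displaces $Y_n$ by a constant, and this has probability $e^{-O(n)}$ once $d$ reaches $n^{2-2/p}$.

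\subsection{Almost exponential tails}
Let $\nu$ be symmetric with $h(t)=t(\log t)^a$ for large $t$, where $a>0$. Laplace's method gives $\log K(u)\sim|u|^{1/a}$. For $a>1/2$ condition \eqref{H} holds, $\omega(x)\asymp x(\log x)^{-a}$, and the exact range of dimensions is $d=o((\log n)^{2a})$. For $a=1/2$, the value $\Psi(s)$ is finite for $|s|<1/\sqrt2$ and infinite for $|s|>1/\sqrt2$. This case is outside the scope of \cite{KPT}, and Theorem \ref{thm:fixed} gives a good rate function of linear growth.

\subsection{The uniform distribution on $[-1,1]$}
Take $f=\frac12\mathbf 1_{[-1,1]}$. Let $H_n$ be a uniformly rotated affine subspace of $\R^n$ of codimension $d\sim\alpha n$, at distance $r\sqrt n$ from the origin. For $r>0$, $r\ne r_\alpha$, Theorem \ref{thm:linear} states that, almost surely,
\[
\vol_{n-d}\big([-1,1]^n\cap H_n\big)^{1/n}\longrightarrow2\,e^{\Phi[f](r)}.
\]
Limit theorems for random central sections of fixed codimension can be found in \cite{APS}.

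\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $\la x,y\ra$ for the scalar product, $\|\cdot\|$ for the operator norm, and $\mathbf 1=(1,\dots,1)$. The symbols $\Pro$ and $\E$ refer to the matrices and to auxiliary Gaussian variables, and $\xi$ is a standard Gaussian vector. Constants $C,c_0,c_1$ do not depend on $n$. Given $T>0$, we split $X=X'+X''$, where $X_j''=X_j\mathbf 1_{\{|X_j|>T\}}$, and we write $\nu_T$ for the restriction of $\nu$ to $[-T,T]$, without normalization.

\subsection{Random matrices}
With probability at least $1-2e^{-t^2/2}$, the singular values of $G$ are within $\sqrt d+t$ of $\sqrt n$. So if $d=o(n)$, then, almost surely,
\begin{equation}\label{eq:sing}
\big\|(GG^*/n)^{-1/2}-\mathrm{id}\big\|\to0,\qquad\|G\|\le2\sqrt n\ \text{ eventually},\qquad|I^*\mathbf 1|=o(\sqrt n).
\end{equation}
The last claim holds because $G\mathbf 1/\sqrt n$ is a standard Gaussian vector in $\R^d$.

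The matrix deviation inequality \cite{LMPV}, \cite[Section 9.1]{Ver} states that for bounded $S\subseteq\R^n$, with probability at least $1-2n^{-2}$,
\begin{equation}\label{eq:dev}
\sup_{x\in S}\big||Gx|-\sqrt d\,|x|\big|\le C\Big(\E\sup_{x\in S}|\la\xi,x\ra|+\sqrt{2\log n}\,\sup_{x\in S}|x|\Big).
\end{equation}

For a fixed unit vector $x$, concentration on the sphere shows that $|I^*x|^2$ deviates from $d/n$ by more than $\eps$ with exponentially small probability. We combine this with Fubini's theorem, Markov's inequality and the Borel--Cantelli lemma. For any $d\le n$ and $\eps>0$ we get $c_0>0$ such that, almost surely, for large $n$,
\begin{equation}\label{eq:beta}
\sP\Big(\big||I^*X|^2-\tfrac dn|X|^2\big|>\eps|X|^2\Big)\le e^{-c_0n}.
\end{equation}

\subsection{Concentration and convexity}
We use the following facts from \cite{Led}. A convex $1$-Lipschitz function of independent variables in $[-T,T]$ deviates from its median by $t$ with probability at most $4e^{-c_0t^2/T^2}$. A function on $\mathrm{SO}(n)$ which is $1$-Lipschitz in the Hilbert--Schmidt norm deviates from its mean by $t$ with probability at most $2e^{-c_0nt^2}$. A density $e^{-U}$ with $\nabla^2U\ge v^{-1}\mathrm{id}$ satisfies the Poincar\'e inequality with constant $v$.

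The next lemma is a variant of an inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}.

\begin{lemma}\label{lem:var}
Let $\pi$ be a probability measure on $\R$ with smooth density $e^{-U}$, where $1/v\le U''\le C$. If $\pi$ has mean $m$ and variance $\sigma^2$, then $\Var_\pi(x^2)\le4vm^2+2v\sigma^2$.
\end{lemma}

\begin{proof}
The operator $L=-\partial^2+U'\partial$ on $L^2(\pi)$ has spectral gap at least $1/v$. The Helffer--Sj\"ostrand formula \cite{HS} gives
\[
\Var_\pi F=\la F',(L+U'')^{-1}F'\ra_\pi\le\la F',(L+v^{-1})^{-1}F'\ra_\pi\le v\,\pi(F')^2+\tfrac v2\Var_\pi F'.
\]
Take $F(x)=x^2$.
\end{proof}

\subsection{Large deviations}
Our terminology is that of \cite{DZ}. A full LDP consists of the lower bound for all open sets and the upper bound for all closed sets. On $[0,\infty)$, it follows from matching logarithmic upper tail asymptotics if the rate function is continuous, strictly increasing, unbounded and zero at the origin. An LDP with a good rate function is preserved under additive perturbations tending to $0$ and under factors tending to $1$, even if these are controlled only outside events of superexponentially small probability.

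\section{The case of Gaussian projections}\label{sec:gauss}

In this section $d=o(n)$, the columns of $G$ are $g_1,\dots,g_n$, and $Y_n^G=GX/n$.

\begin{lemma}\label{lem:lln}
Almost surely, $\frac1n\sum_jF(\la g_j,\theta\ra)-\E F(g)\to0$, uniformly over unit vectors $\theta\in\R^d$ and $1$-Lipschitz functions $F$.
\end{lemma}

\begin{proof}
Let $\mathcal W(x)$ be the $L^1$-Wasserstein distance between $\mathcal N(0,1)$ and the empirical measure of the coordinates of $x\in\R^n$. The function $\mathcal W$ is $n^{-1/2}$-Lipschitz and $\E\mathcal W(\xi)\to0$. By Gaussian concentration, $\Pro(\mathcal W(G^*\theta)>2\delta)\le e^{-n\delta^2/2}$ for large $n$. Take a union bound over a $\delta$-net of the sphere with at most $(3/\delta)^d=e^{o(n)}$ points. Together with $\|G\|\le2\sqrt n$, this shows that almost surely $\sup_\theta\mathcal W(G^*\theta)\le4\delta$ eventually.
\end{proof}

The lower bound holds for every $\nu$, uniformly in the target point. We use truncation and tilting, as in the proof of Cram\'er's theorem.

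\begin{proposition}\label{prop:lower}
Let $\nu$ be arbitrary. For $r\ge0$ with $\Psi^*(r)<\infty$ and $\eps>0$ there is $T$ such that, on an event of probability one not depending on $r$ and $\eps$, for large $n$,
\[
\inf_{|y|\le r}\nu_T^{\otimes n}\big\{x:|Gx/n-y|\le\eps\big\}\ge e^{-n(\Psi^*(r)+\eps)}.
\]
\end{proposition}

\begin{proof}
Define $K_T$ and $\Psi_T$ from $\nu_T$ in place of $\nu$. Then $|K_T'|\le T$, $0\le K_T''\le T^2$, $\Psi_T'(0)=0$, and $\Psi_T\uparrow\Psi$ as $T\to\infty$. Moreover,
\[
a_T:=\lim_{s\to\infty}\frac{\Psi_T(s)}s=\frac{\operatorname{diam}\supp\nu_T}{\sqrt{2\pi}}\ \uparrow\ a:=\frac{\operatorname{diam}\supp\nu}{\sqrt{2\pi}}\in(0,\infty].
\]
Since $\Psi(s)\le as$ for $s>0$, we have $r\le a$. Pick $r'\in[0,r]$ with $r-\eps/2\le r'<a$. For large $T$, the continuous functions $s\mapsto r's-\Psi_T(s)$ on $[0,\infty)$ have compact superlevel sets, and they decrease in $T$. Hence their maxima decrease to $\Psi^*(r')$. Fix $T$ with $a_T>r'$ for which the maximum is at most $\Psi^*(r)+\eps/2$, and fix $s'\ge0$ with $\Psi_T'(s')=r'$.

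Put $\Lambda_n(t)=\frac1n\sum_jK_T(\la g_j,t\ra)$. By Lemma \ref{lem:lln}, $\Lambda_n(t)-\Psi_T(|t|)\to0$ uniformly for bounded $|t|$. Both functions have Hessians of norm at most $4T^2$, so the difference of their gradients also tends to zero uniformly for bounded $|t|$.

Given $y=|y|\theta$ with $|\theta|=1$ and $|y|\le r'$, choose $s\in[0,s']$ with $\Psi_T'(s)=|y|$, and put $t=s\theta$. Under the product probability measure $e^{\la t,Gx\ra-n\Lambda_n(t)}\nu_T^{\otimes n}(\dint x)$, the vector $Gx/n$ has mean $\nabla\Lambda_n(t)=y+o(1)$. Its covariance matrix has trace at most $4T^2d/n\to0$. So for each $\delta>0$ and large $n$, uniformly in $y$,
\[
\nu_T^{\otimes n}\big\{|Gx/n-y|\le\delta\big\}\ge\tfrac12\exp\big(n[\Lambda_n(t)-s|y|-s'\delta]\big).
\]
Here $s|y|-\Lambda_n(t)\le\Psi^*(r)+\eps/2+o(1)$. Choose $\delta$ small, and note that every point of norm at most $r$ is within $\eps/2$ of a point of norm at most $r'$.
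\end{proof}

For the rest of the section we assume \eqref{H} and $\sE X_1=0$, so that $K\ge0$. Let $K^*$ be the Legendre--Fenchel transform of $K$, and put
\[
\cK_n(M,\eta)=\Big\{x\in\R^n:\sum_{j=1}^nK^*(x_j)\le Mn,\ \#\{j:x_j\ne0\}\le\eta n\Big\}.
\]
On this set, $G/\sqrt d$ preserves norms up to an error that is negligible at our scale.

\begin{lemma}\label{lem:sparse}
For $M,\eps>0$ there is $\eta>0$ such that, almost surely, for large $n$,
\[
\big||Gx|-\sqrt d\,|x|\big|\le\eps n\qquad\text{for all }x\in\cK_n(M,\eta).
\]
\end{lemma}

\begin{proof}
Fix $s>0$. For $x\in\cK_n(M,\eta)$ and $z\in\R^n$, Young's inequality gives
\begin{equation}\label{eq:young}
s\la z,x\ra\le Mn+\sum_{j:x_j\ne0}K(sz_j).
\end{equation}
For $z=\pm\xi$ and $b>0$, the sum is at most $\eta nb+\sum_j(K(\pm s\xi_j)-b)_+$. By \eqref{H} we can choose $b$ and then $\eta$ so that $\E\sup_x|\la\xi,x\ra|\le(M+1)n/s$.

Next, $K$ is monotone on each half-line and $K(u)=O(u^2)$ near $0$. Thus \eqref{H} implies $K(u)\le C_\delta(e^{\delta u^2}-1)$ for every $\delta>0$, and hence $\sum_jK(sz_j)\le C_\delta e^{\delta s^2|z|^2}$. Use \eqref{eq:young} with $z=\sqrt{2\log n}\,x/|x|$ and $\delta=1/(4s^2)$. This gives
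\[
s\sqrt{2\log n}\,|x|\le Mn+C_\delta\sqrt n\le(M+1)n
\]
for large $n$. The right-hand side of \eqref{eq:dev} is therefore at most $2C(M+1)n/s$. Choose $s$ large and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proposition}\label{prop:decouple}
Almost surely, the following holds. Given $L,\eps>0$, $r\ge0$ and $\sigma\in\R$ with $\Psi^*(\sigma)<\infty$, for all large $n$ and all Borel sets $B\subseteq[0,\infty)$,
\begin{align}
\sP\big(\big||Y_n^G|-R_n\big|\ge r+\eps,\ R_n\in B\big)&\le e^{-n(\min\{\Psi^*(r),L\}-\eps)}\,\sP(R_n\in B^\eps)+e^{-Ln},\label{eq:up}\\
\sP\big(|Y_n^G|\in\{|\rho+\sigma|:\rho\in B\}^\eps\big)&\ge e^{-n(\Psi^*(\sigma)+\eps)}\big(\sP(R_n\in B)-e^{-Ln}\big).\label{eq:low}
\end{align}
\end{proposition}

\begin{proof}
We work on the event on which \eqref{eq:sing}, Lemma \ref{lem:lln}, Proposition \ref{prop:lower} and Lemma \ref{lem:sparse} hold, the last for all rational $M$ and $\eps$.

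Chernoff's bound gives $\sP(K^*(X_1)\ge t)\le2e^{-t}$, so $\sE e^{K^*(X_1)/2}\le3$. Hence there is $M$ with $\sP(\sum_jK^*(X_j)>Mn)\le\frac12e^{-Ln}$. Let $T_0$ be given by Proposition \ref{prop:lower} for $(|\sigma|,\eps/4)$. Let $\eta$ be given by Lemma \ref{lem:sparse} for $(M,\eps/4)$, decreased so that $2T_0\sqrt\eta\le\eps/4$.

The set $S=\{j:|X_j|>T\}$ has more than $\eta n$ elements with probability at most $2^n\,\sP(|X_1|>T)^{\eta n}$. So we can fix $T\ge T_0$ such that
\[
\sP\big(X''\notin\cK_n(M,\eta)\big)\le e^{-Ln}\qquad\text{and}\qquad\nu([-T,T])\ge e^{-\eps/8}.
\]
Put $R_n''=\sqrt d\,|X''|/n$. Then $|R_n-R_n''|\le T\sqrt{d/n}\to0$, and
\begin{equation}\label{eq:big}
\big||GX''|/n-R_n''\big|\le\eps/4\qquad\text{if }X''\in\cK_n(M,\eta).
\end{equation}
Given $X''$, the variables $X_j$, $j\notin S$, are independent with law $\nu_T/\nu([-T,T])$.

\emph{Upper bound.} Choose $s\ge0$ with $sr-\Psi(s)\ge\min\{\Psi^*(r),L\}-\eps/2$. The positive part $K_T^+$ is Lipschitz and $K_T^+\le K$. By Lemma \ref{lem:lln}, uniformly in $X''$ and in unit vectors $\theta$,
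\[
\log\sE\big[e^{s\la\theta,GX'\ra}\,\big|\,X''\big]\le\sum_{j=1}^nK_T^+(s\la g_j,\theta\ra)+\frac{n\eps}8\le n\Big(\Psi(s)+\frac\eps4\Big).
\]
Take a $\delta$-net of the sphere with $e^{o(n)}$ points, where $(1-\delta)(r+\eps/2)\ge r$. Markov's inequality gives
\[
\sP\big(|GX'|/n\ge r+\eps/2\,\big|\,X''\big)\le e^{-n(\min\{\Psi^*(r),L\}-\eps)}.
\]
By \eqref{eq:big}, the event in \eqref{eq:up} implies that either $X''\notin\cK_n(M,\eta)$, or $|GX'|/n\ge r+\eps/2$ and $R_n''\in B^{\eps/2}$. This proves \eqref{eq:up}.

\emph{Lower bound.} Condition on $X''\in\cK_n(M,\eta)$ and write $GX''=|GX''|\theta$ with $|\theta|=1$. The conditional law of $(X_j)_{j\notin S}$ dominates, as a measure, the corresponding marginal of $\nu_{T_0}^{\otimes n}$. Deleting the coordinates in $S$ from $x\in[-T_0,T_0]^n$ changes $Gx/n$ by at most $2T_0\sqrt\eta\le\eps/4$. Proposition \ref{prop:lower} with $y=\sigma\theta$ therefore yields
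\[
\sP\big(|GX'/n-\sigma\theta|\le\eps/2\,\big|\,X''\big)\ge e^{-n(\Psi^*(\sigma)+\eps)}.
\]
On this event, $|Y_n^G|$ is within $3\eps/4$ of $|R_n''+\sigma|$. Integrate over those $X''\in\cK_n(M,\eta)$ for which $R_n''\in B^{\eps/4}$ to obtain \eqref{eq:low}.
\end{proof}

\section{The case of uniform random projections}\label{sec:uniform}

Suppose that $d=o(n)$. Since $Y_n=(GG^*/n)^{-1/2}Y_n^G$, \eqref{eq:sing} shows that, almost surely,
\begin{equation}\label{eq:trans}
|Y_n-Y_n^G|\le\delta_n|Y_n^G|\quad\text{for all values of }X,\qquad\text{where }\delta_n\to0.
\end{equation}
This is the transition used in \cite{KPT}. Together with Proposition \ref{prop:lower}, it gives for every $\nu$, almost surely,
\begin{equation}\label{eq:lowerI}
\liminf_{n\to\infty}\frac1n\log\inf_{|y|\le r}\sP(|Y_n-y|\le\eps)\ge-\Psi^*(r)\qquad\text{for all }r\ge0,\ \eps>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
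The lower bound follows from \eqref{eq:lowerI}. Let $\mathcal S$ be a countable dense subset of the interval $\{s\ge0:\Psi(s)<\infty\}$, on which $\Psi$ is continuous. The columns $g_j$ now form one i.i.d.\ sequence. Hence, almost surely, $\frac1n\sum_jK(s\la g_j,\theta\ra)\to\Psi(s)$ for all $s\in\mathcal S$ and all $\theta$ in a countable dense subset of the sphere. Markov's inequality, a finite net and \eqref{eq:trans} give
\[
\limsup_{n\to\infty}\frac1n\log\sP(|Y_n|\ge r)\le-\sup_{s\in\mathcal S}\,[(1-\eps)rs-\Psi(s)]=-\Psi^*((1-\eps)r).
\]
Let $\eps\downarrow0$. A closed set at distance $r$ from the origin lies in $\{|y|\ge r\}$, and the infimum of $\Lambda^*$ over it is $\Psi^*(r)$. This is the upper bound. Finally, $\Psi^*(r)\ge sr-\Psi(s)$, so the rate function is good if $\Psi(s)<\infty$ for some $s>0$. Otherwise it vanishes identically.
\end{proof}

Under \eqref{H}, centring $\nu$ leaves $\Psi$ unchanged. If $d=o(n)$, it changes $Y_n$ and $R_n$ by $o(1)$, by \eqref{eq:sing}. Whenever we use Proposition \ref{prop:decouple}, we may thus assume that $\nu$ is centred.

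\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{eq:trans} it suffices to treat $|Y_n^G|$. The function $(\sigma,\rho)\mapsto\Psi^*(\sigma)+J(\rho)$ has compact level sets, so $\rate$ is a good rate function. For the lower bound at $r$, apply \eqref{eq:low} with $\sigma=r-\rho$, a small neighbourhood $B$ of $\rho$, and $L>J(\rho)$.

Since $J$ is good, $R_n$ is exponentially tight. By \eqref{eq:up} with $B=[0,\infty)$, so is $|Y_n^G|$. It remains to prove the local upper bound at a point $r$. Choose a bounded interval outside which $R_n$ lies with probability at most $e^{-Ln}$, and cover it by finitely many intervals $B_k$ with centres $\rho_k$ and radius $\eps$. If $||Y_n^G|-r|<\eps$ and $R_n\in B_k$, then $||Y_n^G|-R_n|\ge|r-\rho_k|-2\eps$. Use \eqref{eq:up} if $|r-\rho_k|\ge3\eps$, and the trivial bound $\sP(R_n\in B_k)$ otherwise. This gives
\[
\limsup_{n\to\infty}\frac1n\log\sP\big(\big||Y_n^G|-r\big|<\eps\big)\le\eps-\min\Big\{L,\inf_{|\sigma+\rho-r|\le5\eps}[\Psi^*(\sigma)+J(\rho)]\Big\}.
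\]
By compactness, the infimum tends to $\rate(r)$ as $\eps\downarrow0$. Let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:crit}
Condition {\rm(i)} holds if and only if $d=o(n)$ and $\frac1n\log\sP(R_n\ge\rho)\to-\infty$ for every $\rho>0$.
\end{lemma}

\begin{proof}
Put $x_n=n/\sqrt d\ge1$ and $\omega_n=\omega(x_n)\ge\omega(1)>0$. Clearly (i) implies $d=o(n)$. The variables $Z_j=\min\{|X_j|,x_n\}$ satisfy $\sP(Z_j\ge t)\le e^{1-t^2/\omega_n}$, so $\sE e^{Z_j^2/(2\omega_n)}\le4$. For $\rho\le1$,
\[
\sP(R_n\ge\rho)\le\sP\Big(\sum_jZ_j^2\ge\rho^2x_n^2\Big)\le4^n\exp\Big(-\frac{\rho^2n^2}{2d\,\omega_n}\Big),
\]
which is superexponentially small under (i).

If (i) fails, there are $C\ge1$ and, along a subsequence, $t_n\in(0,x_n]$ with $1+h(t_n)\le Cdt_n^2/n$. Put $\rho=C^{-1/2}$ and $k=\lceil\rho^2x_n^2/t_n^2\rceil$. Then $k\le n$, because $t_n^2\ge n/(Cd)$, and also $k\le2x_n^2/t_n^2$. Requiring $|X_j|\ge t_n$ for $j\le k$, we get $\sP(R_n\ge\rho)\ge e^{-kh(t_n)}\ge e^{-2Cn}$.
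\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (i). By Lemma \ref{lem:crit}, Theorem \ref{thm:conv} applies with $J(0)=0$ and $J=\infty$ elsewhere. This gives (ii), and in particular
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\frac1n\log\sP(|Y_n|\ge r)\le-\Psi^*(r)\qquad\text{for all }r\ge0.
\end{equation}
The lower bound in (iii) follows from \eqref{eq:lowerI}, since the level sets of $\Lambda^*$ are closed balls. For the upper bound, let $r_n$ be the distance of $A_n$ from $0$. Then $\mu_n(A_n)\le\sP(|Y_n|\ge r_n)$ and $\inf_{A_n^\eps}\Lambda^*\le\Psi^*((r_n-\eps)_+)$. Apply \eqref{eq:tail} along subsequences on which $r_n$ converges in $[0,\infty]$.

Conversely, each of (ii) and (iii) implies \eqref{eq:tail}. Suppose first that $d\ge\alpha n$ along a subsequence, with $\alpha>0$. By \eqref{eq:beta} and the law of large numbers, $\sP(|Y_n|^2\ge\alpha\,\sE X_1^2/4)\to1$ along it. But $\Psi(s)=o(s)$ as $s\to0$ by dominated convergence, so $\Psi^*(r)>0$ for $r>0$. This contradicts \eqref{eq:tail}, and hence $d=o(n)$.

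If (i) fails, Lemma \ref{lem:crit} now provides $\rho,C>0$ with $\sP(R_n\ge\rho)\ge e^{-Cn}$ along a subsequence. Compare \eqref{eq:low} for $B=[\rho,\infty)$ and $L>C$ with \eqref{eq:tail}, using \eqref{eq:trans}. We obtain
\[
\Psi^*(\sigma+\rho/2)\le\Psi^*(\sigma)+C\qquad\text{for all }\sigma\ge0.
\]
So $\Psi^*$ grows at most linearly. Then $\Psi(s)=\infty$ for large $s$, contrary to \eqref{H}.
\end{proof}

\section{The phase transition: Proof of Theorem \ref{thm:phase}}\label{sec:phase}

For every $\lambda\in(0,1/p)$ there is $c_1>0$ such that $\sE e^{\lambda|X_1''|^p}\le1+e^{-c_1T^p}$ for large $T$. Consequently,
\begin{equation}\label{eq:pnorm}
\sP\big(\|X''\|_p^p\ge x\big)\le\exp\big(-\lambda x+ne^{-c_1T^p}\big),\qquad\text{and}\qquad|X''|\le\|X''\|_p.
\end{equation}
Also, $\E\|\xi\|_q\le Cn^{1/q}$. So \eqref{eq:dev} for the $\ell_p^n$-ball shows that, almost surely, for large $n$,
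\begin{equation}\label{eq:op}
\big||Gx|-\sqrt d\,|x|\big|\le Cn^{1/q}\|x\|_p\quad\text{for all }x\in\R^n,\qquad\text{where }n^{1/q}=\sqrt{d/\kappa_n}.
\end{equation}
Put $b_n=(n/\sqrt d)^p=n\kappa_n^{-p/2}$.

\medskip\noindent\emph{Part (a).}
For fixed $T$ we have $R_n\le\sqrt d\,\|X''\|_p/n+o(1)$. Apply \eqref{eq:pnorm} and let $n\to\infty$, $T\to\infty$ and $\lambda\uparrow1/p$, in this order. The event $|X_1|\ge\rho n/\sqrt d$ gives the matching lower bound. Thus
\[
\frac1n\log\sP(R_n\ge\rho)\to-J(\rho),\qquad J(\rho)=\frac1p\Big(\frac\rho{\sqrt\kappa}\Big)^p,\qquad\rho>0,
\]
with $J(\rho)=\infty$ if $\kappa=0$. So $R_n$ satisfies an LDP and Theorem \ref{thm:conv} applies. The infimal convolution of $\Psi^*$ and $J$ is the Legendre--Fenchel transform of $\Psi(s)+(\sqrt\kappa|s|)^q/q$, which is $\rate_\kappa$.

\medskip\noindent\emph{Part (b).}
Now $b_n=o(n)$. Take $T^p=\frac2{c_1}\log(n/b_n)$, so that $ne^{-c_1T^p}=o(b_n)$ and $b_n=o(n/T^2)$. By \eqref{eq:sing},
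\[
\frac1n\sE|I^*X'|^2\le\frac{m_2}n\big(d+|I^*\mathbf 1|^2\big)\to0.
\]
Concentration for convex functions then gives $\sP(|I^*X'|>\eps\sqrt n)\le4e^{-c_0\eps^2n/T^2}$, which is negligible at speed $b_n$. By \eqref{eq:op} and \eqref{eq:trans},
\[
\frac{|I^*X''|}{\sqrt n}\le(1+o(1))\frac{\sqrt d}n\|X''\|_p,\qquad\frac{|I^*e_1|}{\sqrt n}=(1+o(1))\frac{\sqrt d}n.
\]
The first relation and \eqref{eq:pnorm} give $\limsup b_n^{-1}\log\sP(|Y_n|\ge r)\le-r^p/p$. The contribution of $X_2,\dots,X_n$ to $Y_n$ is independent of $X_1$ and tends to zero in $L^2(\sP)$. By the second relation, the event $|X_1|\ge(r+\eps)n/\sqrt d$ gives the matching lower bound.

\medskip\noindent\emph{Part (c).}
By \eqref{eq:beta}, at speed $n^{p/2}$ we may replace $|Y_n|^2$ by $\alpha|X|^2/n$. Take $T^p=\frac2{c_1}\log n$. By Hoeffding's inequality, $|X'|^2/n$ deviates from $m_2$ by $\eps$ with probability at most $2e^{-c_0\eps^2n/T^4}$, which is negligible. Since $|X|^2=|X'|^2+|X''|^2$, the lower tail of $|X|^2/n$ is negligible too. From \eqref{eq:pnorm}, and from one large coordinate for the lower bound, we get
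\[
n^{-p/2}\log\sP\big(|X|^2/n\ge m_2+x\big)\to-x^{p/2}/p,\qquad x>0.
\]
This proves (c).

\medskip\noindent\emph{The $\ell_p^n$-ball.}
Let $\nu$ have density proportional to $e^{-|x|^p/p}$, put $\rho_n=n^{-1/p}\|X\|_p$, and let $U$ be an independent uniform variable on $[0,1]$. By \cite{SZ}, $X/\rho_n$ is independent of $\rho_n$, and $U^{1/n}X/\rho_n$ is uniform on the ball. The variable to be studied is therefore $\widetilde Y_n=U^{1/n}Y_n/\rho_n$. The factor $U^{1/n}/\rho_n$ is within $\eps$ of $1$ outside an event of probability $e^{-c_0n}$. This settles (b) and (c), where the speed is $o(n)$.

In case (a), independence gives, for $\lambda>0$,
\[
\sE|\widetilde Y_n|^{\lambda n}=\frac{\sE|Y_n|^{\lambda n}}{(1+\lambda)\,\sE\rho_n^{\lambda n}}.
\]
As $n\rho_n^p/p$ is gamma distributed with shape $n/p$, Stirling's formula yields
\[
\frac1n\log\sE\rho_n^{\lambda n}\to\frac{(1+\lambda)\log(1+\lambda)-\lambda}p.
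\]
By \eqref{eq:op} we have $|Y_n|\le C\rho_n$, so the moment condition of Varadhan's lemma holds for $\lambda\log|Y_n|$. It follows that $\frac1n\log\sE|\widetilde Y_n|^{\lambda n}\to\Gamma(\lambda)$.

The strictly concave function $\lambda\log t-\rate_\kappa(t)$ has a unique maximizer $t_\lambda$, and $t_\lambda\to0$ as $\lambda\downarrow0$ because $\rate_\kappa$ vanishes only at $0$. Hence $\Gamma$ is differentiable, $\Gamma(0+)=0$, and
\[
\Gamma'(\lambda)=\log t_\lambda-\tfrac1p\log(1+\lambda)\to-\infty\qquad\text{as }\lambda\downarrow0.
\]
We conclude by the G\"artner--Ellis argument for $\log|\widetilde Y_n|$. The stated rate function is non-decreasing, so Markov's inequality gives the upper bound. Tilting gives the local lower bound at all points $e^{\Gamma'(\lambda)}$. These fill an interval with left endpoint $0$. The rate function is continuous on the closure of this interval in $[0,\infty)$ and infinite outside it, which completes the lower bound.\hfill$\Box$

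\section{Proportional dimensions: Proof of Theorem \ref{thm:linear}}\label{sec:linear}

Put $\beta=1-\alpha$, $N=n-d$ and $c=r/\sqrt\alpha$. We use $D_n[f]$ and $\Phi[f]$ also for functions $f$ that are not normalized. Call $f=e^{-V}$ \emph{regular} if $V$ is smooth and even and $1/C\le V''\le C$ for some $C$. We prove the limit for regular $f$ and then approximate. Let $\varphi_v$ be the density of $\mathcal N(0,v)$.

\subsection{The variational problem}
Substituting $u=\alpha v$ in \eqref{eq:Phi}, we have $\Phi[f](r)=\inf_{s>0}\sup_{v>0}\Theta(s,v)$, where
\[
\Theta(s,v)=\E\log\int e^{sgx-\frac{x^2}{2v}}f(x)\,\dint x-\frac{\alpha s^2v}2-\frac{\beta c^2}{2v}-\frac\alpha2\log(2\pi\alpha v)-\frac\beta2\log\beta.
\]
Let $f$ be regular. Let $\pi_y$ be the probability measure proportional to $f(x)\varphi_v(x-y)\,\dint x$, with mean $m=m(y)$ and variance $\sigma^2=\sigma^2(y)$. Then $m$ is odd and $m'=\sigma^2/v\in(0,1)$. Below, $\tau=sv$ and $y=\tau g$. Gaussian integration by parts gives
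\begin{equation}\label{eq:stein}
\E m^2\le\E[ym]=\tau^2\,\E\sigma^2/v,
\end{equation}
and
\[
\partial_s\Theta=s(\E\sigma^2-\alpha v),\qquad2v^2\partial_v\Theta=A:=\E\sigma^2+\E m^2-\alpha v-\alpha\tau^2+\beta c^2.
\]
So the critical points of $\Theta$ in $(0,\infty)^2$ are the solutions of
\begin{equation}\label{eq:crit}
\E\sigma^2=\alpha v,\qquad\E m^2=\alpha\tau^2-\beta c^2.
\end{equation}

\begin{lemma}\label{lem:unique}
For regular $f$, the function $\Theta$ has at most one critical point. At a critical point, the Hessian is invertible and $\Theta=\Phi[f](r)$.
\end{lemma}

\begin{proof}
Fix $s$ and suppose that $A=0$ at $v$. By Lemma \ref{lem:var},
\[
v\,\partial_vA=\frac{\E\Var_{\pi_y}(x^2)}{2v}-\alpha v-2\alpha\tau^2\le2\E m^2+\E\sigma^2-\alpha v-2\alpha\tau^2=\alpha v-\E\sigma^2-2\beta c^2.
\]
Moreover, $A=0$ and \eqref{eq:stein} imply $(\alpha v-\E\sigma^2)(1+\tau^2/v)\le\beta c^2$. Hence $v\,\partial_vA\le-\beta c^2<0$. So $\partial_v^2\Theta<0$ wherever $\partial_v\Theta=0$. Also $\Theta(s,v)\to-\infty$ as $v\to0$ or $v\to\infty$, because the first term of $\Theta$ is bounded above uniformly in $v$. Thus $\Theta(s,\cdot)$ has exactly one critical point, which is a non-degenerate maximum, and $\overline\Theta(s)=\max_v\Theta(s,v)$ is smooth.

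Next we find a direction of positive curvature at any critical point of $\Theta$. Put $\ell(y,v)=\log(f*\varphi_v)(y)$ and $q=\tau^2-c^2$. Up to an additive constant,
\[
\Theta=\E\ell(\tau g,v)+\frac\beta2\Big(\log v+\frac qv\Big).
\]
Differentiate along the curve $t\mapsto(\tau^2+t,v-t)$. Use $2\partial_v\ell=\ell''+\ell'^2$ and $2\partial_{\tau^2}\E F(\tau g)=\E F''(\tau g)$, where primes are derivatives in $y$. This gives
\[
2\dot\Theta=\frac{\beta q}{v^2}-\E\ell'^2,\qquad2\ddot\Theta=\frac\beta{v^2}-\E\ell''^2+2\Big(\frac{\beta q}{v^3}+\E[\ell'^2\ell'']\Big).
\]
Here $-\ell''=(1-\sigma^2/v)/v\in(0,1/v)$. At a critical point, $\E[-\ell'']=\beta/v$ and $\E\ell'^2=\beta q/v^2$. Therefore $\E\ell''^2<\beta/v^2$ and $\E[\ell'^2\ell'']\ge-\beta q/v^3$, so $\ddot\Theta>0$.

The Hessian at a critical point thus has negative determinant, and there
\[
\overline\Theta{}''=\frac{\det\nabla^2\Theta}{\partial_v^2\Theta}>0.
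\]
A smooth function on $(0,\infty)$ whose critical points are all strict local minima has at most one critical point, and that point is a global minimum.
\end{proof}

\subsection{Regular densities}

\begin{proposition}\label{prop:regular}
Let $f$ be regular, and let $y_n$ be deterministic with $|y_n|\to r>0$. Then $\frac1n\log D_n[f](\sqrt n\,y_n)\to\Phi[f](r)$ almost surely. The function $\Phi[f]$ is concave on $(0,\infty)$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$ put $V_t=(1-t)x^2/2+tV$ and $f_t=e^{-V_t}$. Let $W$ be an $n\times N$ matrix with independent $\mathcal N(0,1/N)$ entries, and let $w$ be an independent standard Gaussian vector in $\R^n$. For $\zeta\in\R^N$ write $x=W\zeta+cw$, and define
\[
Z_t=\int_{\R^N}\prod_{j=1}^nf_t(x_j)\,\dint\zeta.
\]
Let $\la\cdot\ra$ be the associated Gibbs average, and let $\la\cdot\ra_0$ be the average with the factor $j=1$ omitted. For independent samples $\zeta^1,\zeta^2,\dots$ put $Q_{kl}=\la\zeta^k,\zeta^l\ra/N$.

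\medskip\noindent\emph{Step 1: concentration.}
Let $\sC$ denote any polynomial in $\|W\|$, $\|(W^*W)^{-1}\|$ and $|w|/\sqrt n$. All its moments stay bounded as $n\to\infty$; for the inverse see \cite[Proposition 10.4]{HMT}. Since $V_t''\ge1/C$, the Gibbs measure satisfies the Poincar\'e inequality with constant $\sC$.

Let $x_*$ minimize $\sum_jV_t(x_j)$ on the affine subspace $cw+W\R^N$. Comparison with $x=cw$ gives $|x_*|\le C|cw|$. Integration by parts and uniform convexity give $\la|x-x_*|^2\ra\le CN$. Hence $\la|x|^2+|\zeta|^2\ra\le\sC n$, and $Q_{11}$ and $Q_{12}$ have Gibbs variance at most $\sC/n$.

Let $Q$ be either of these. The derivative of $\la Q\ra$ with respect to $(\sqrt NW,w)$ in a unit direction $(B,b)$ is
\[
-\Cov\big(Q,F(\zeta^1)+F(\zeta^2)\big),\qquad F(\zeta)=\sum_jV_t'(x_j)\big(B\zeta/\sqrt N+cb\big)_j.
\]
Since $|\nabla F|^2\le\sC(1+|\zeta|^2/N+|x|^2/N)$, the Gibbs variance of $F$ is at most $\sC$. So the derivative is at most $\sC/\sqrt n$ in absolute value. The Gaussian Poincar\'e inequality now shows that $\la Q\ra$ has variance $O(1/n)$.

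The same argument applies to $\la\cdot\ra_0$. For fixed $t$, every subsequence therefore has a further subsequence along which $Q_{12}\to q$ and $Q_{11}\to q+v$ in $L^2(\E\la\cdot\ra_0)$, for some constants $q,v\ge0$.

\medskip\noindent\emph{Step 2: one coordinate.}
The first row of $(W,w)$ is independent of $\la\cdot\ra_0$. Given samples $\zeta^1,\dots,\zeta^k$ from this measure, the variables $w_1,x_1(\zeta^1),\dots,x_1(\zeta^k)$ are jointly Gaussian, with covariances determined by the $Q_{ij}$. Along the subsequence they converge in law to
\[
w_1,\ y+\sqrt v\,\xi_1,\ \dots,\ y+\sqrt v\,\xi_k,\qquad y=\sqrt q\,z+cw_1,
\]
where $z,w_1,\xi_1,\dots,\xi_k$ are independent standard Gaussian variables. By the method of moments, finitely many averages $\la\psi(x_1)\ra_0$ with $\psi$ bounded and continuous converge in law, jointly with $w_1$, to $\E_{\xi_1}\psi(y+\sqrt v\,\xi_1)$.

Now $\la\psi(x_1)\ra=\la(\psi f_t)(x_1)\ra_0/\la f_t(x_1)\ra_0$. For continuous $\psi$ of polynomial growth, we obtain joint convergence in law of $\la\psi(x_1)\ra$ to $\pi_y(\psi)$. Here $\pi_y$ is formed with $f_t$, and $\pi_y=\delta_y$ if $v=0$. Since $f_t$ decreases in $|x|$, Chebyshev's association inequality gives
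\[
\E\la x_1^4\ra\le\E\la x_1^4\ra_0=3\,\E\la(Q_{11}+c^2)^2\ra_0=O(1).
\]
This provides uniform integrability for all expectations below.

\medskip\noindent\emph{Step 3: the critical point equations.}
Integration by parts in $\zeta$ gives
\[
\sum_j\la(x_j-cw_j)V_t'(x_j)\ra=N,\qquad\sum_j(\la x_j\ra-cw_j)\la V_t'(x_j)\ra=0.
\]
By symmetry between the indices $j$ and by Step 2,
\[
\E\Cov_{\pi_y}(x,V_t')=\beta,\qquad\E\big[(m-cw_1)\,\pi_y(V_t')\big]=0.
\]
The first identity forces $v>0$. Integration by parts under $\pi_y$ gives $\pi_y(V_t')=(y-m)/v$ and $\Cov_{\pi_y}(x,V_t')=1-\sigma^2/v$. Thus $\E\sigma^2=\alpha v$.

Put $\tau^2=q+c^2$. By \eqref{eq:stein}, $\E[ym]=\alpha\tau^2$. Since $\E[cw_1\,|\,y]=c^2y/\tau^2$, the second identity becomes $\E[m(y-m)]=\beta c^2$. So \eqref{eq:crit} holds, and $(\tau/v,v)$ is a critical point of the function $\Theta_t$ associated with $f_t$.

By Lemma \ref{lem:unique}, this point does not depend on the subsequence. By the same lemma and the implicit function theorem, it depends smoothly on $t$. Therefore
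\[
\frac1n\frac{\dint}{\dint t}\E\log Z_t=-\E\la\partial_tV_t(x_1)\ra\longrightarrow-\E\,\pi_y(\partial_tV_t)=\partial_t\Theta_t(\tau/v,v)=\frac{\dint}{\dint t}\Phi[f_t](r).
\]
The left-hand side is bounded uniformly in $t$, so
\begin{equation}\label{eq:interp}
\frac1n\E\log(Z_1/Z_0)\to\Phi[f](r)-\Phi[f_0](r).
\end{equation}
For $f_0=e^{-x^2/2}$, the solution of \eqref{eq:crit} is $v=\beta/\alpha$, $\tau^2=c^2/\alpha$. This gives $\Phi[f_0](r)=\frac\beta2\log2\pi-\frac{r^2}2$.

\medskip\noindent\emph{Step 4: back to the Stiefel manifold.}
Fix an affine subspace $H_\rho$ of dimension $N$ at distance $\rho\sqrt n$ from $0$, with the $H_\rho$ parallel and shifted along one normal direction. Let $O$ be uniform on $\mathrm{SO}(n)$ and put
\[
F_n[f](\rho,O)=\frac1n\log\int_{OH_\rho}\prod_jf(x_j)\,\vol_N(\dint x).
\]
Then $\frac1n\log D_n[f](\sqrt n\,y_n)$ has the law of $F_n[f](|y_n|,O)$. The subspace $cw+W\R^N$ has the law of $OH_{\rho_n}$, where $\rho_n=c\chi_d/\sqrt n$ and $\chi_d$ is an independent chi variable with $d$ degrees of freedom. The Jacobian of $W$ cancels in $Z_1/Z_0$, so the left-hand side of \eqref{eq:interp} equals $\E F_n[f](\rho_n,O)-\E F_n[f_0](\rho_n,O)$. Moreover, $\rho_n\to r$ in every $L^k$, and
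\[
F_n[f_0](\rho,O)=\frac N{2n}\log2\pi-\frac{\rho^2}2.
\]
As in Step 1, the average of $|x|^2$ over the weighted section is at most $Cn(1+\rho^2)$. Since $|V'(x)|\le C|x|$, differentiation under the integral shows that $|\partial_\rho F_n[f]|\le C(1+\rho)$ and that $F_n[f]$ is $C(1+\rho^2)$-Lipschitz in $O$. The first bound and \eqref{eq:interp} give $\E F_n[f](|y_n|,O)\to\Phi[f](r)$. The second bound, concentration on $\mathrm{SO}(n)$ and the Borel--Cantelli lemma give almost sure convergence. Finally, $F_n[f]$ is concave in $\rho$ by Pr\'ekopa's theorem, and hence so is the limit.
\end{proof}

\subsection{Densities with bounded support}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $[-a,a]$ be the support of $f$, and let $\Delta\to0$ along a sequence in $(0,1]$. The functions $f_\Delta(x)=(f*\varphi_\Delta)(x)\,e^{-\Delta x^2/2}$ are regular. Put
\[
\Phi_-(r)=\liminf_{\Delta\to0}\Phi[f_\Delta](r),\qquad L_n=\frac1n\log D_n[f](\sqrt n\,y_n).
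\]

For fixed $s$, the first term of $\Theta$ for $f_\Delta$ converges to that for $f$, by dominated convergence. The convergence is locally uniform in $v$, by convexity in $1/v$. This term is also at most $\Psi(s)+s^2/2$, so the suprema over $v$ can be restricted to a fixed compact subset of $(0,\infty)$, and they converge. Taking the infimum over $s$, we get
\begin{equation}\label{eq:s1}
\Phi_-(r)\le\Phi[f](r).
\end{equation}

Fix $\delta\in(0,1)$. For small $\Delta$ we have $f\le\widetilde f:=e^\delta f_\Delta((1-\delta)\,\cdot\,)$, because $f$ is unimodal and $f_\Delta\to f>0$ locally uniformly on $(-a,a)$. A change of variables in \eqref{eq:Phi} shows that
\[
\Phi[\widetilde f](r)=\Phi[f_\Delta]((1-\delta)r)+\delta-\beta\log(1-\delta).
\]
Both $D_n$ and $\Phi$ are monotone in $f$. By Proposition \ref{prop:regular}, almost surely,
\begin{equation}\label{eq:s2}
\max\Big\{\limsup_{n\to\infty}L_n,\ \Phi[f](r)\Big\}\le\Phi_-((1-\delta)r)+\delta-\beta\log(1-\delta).
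\end{equation}

For the lower bound, abbreviate $D=D_n[f]$. We claim that, almost surely, for large $n$,
\begin{equation}\label{eq:crude}
D\le e^{Cn}\ \text{ everywhere},\qquad D(z)\ge e^{-Cn}\ \text{ for }|z|\le c_0\sqrt n.
\end{equation}
The first bound holds because the sections of $[-a,a]^n$ lie in balls of radius $a\sqrt n$. For the second we use Kashin's theorem (see \cite[Chapter 5]{AGM}). It states that, with probability exponentially close to one, $\|I\theta\|_1\ge c_1\sqrt n\,|\theta|$ for all $\theta\in\R^d$, with $c_1=c_1(\alpha)>0$. By duality, every $z$ with $|z|\le c_1a\sqrt n/4$ equals $I^*x_0$ for some $x_0\in[-a/4,a/4]^n$. The fibre over $z$ contains $x_0+(\ker I^*\cap[-a/4,a/4]^n)$. This set has volume at least $(a/2)^N$ by Vaaler's theorem \cite{Vaaler}, and the integrand is at least $f(a/2)^n$ on it. This proves \eqref{eq:crude}.

Put $z=\sqrt n\,y_n/(1-\delta)$. For $|b|\le\delta c_0\sqrt n$, log-concavity of $D$ and \eqref{eq:crude} give
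\[
D(\sqrt n\,y_n)\ge D(z+b)^{1-\delta}\,D\big(-(1-\delta)b/\delta\big)^\delta\ge e^{-2C\delta n}D(z+b).
\]
Since $I^*$ maps a standard Gaussian vector to a standard Gaussian vector,
\[
D_n[f_\Delta](z)\le D_n[f*\varphi_\Delta](z)=\E_\xi D(z+\sqrt\Delta\,\xi)\le e^{2C\delta n}D(\sqrt n\,y_n)+e^{Cn}\,\Pro\big(\sqrt\Delta\,|\xi|>\delta c_0\sqrt n\big).
\]
For any given $M$, the last term is at most $e^{-Mn}$ once $\Delta$ is small. Proposition \ref{prop:regular} therefore yields, almost surely,
\begin{equation}\label{eq:s3}
\liminf_{n\to\infty}L_n\ge\Phi_-\big(r/(1-\delta)\big)-2C\delta.
\end{equation}

The function $\Phi_-$ is non-increasing by \eqref{eq:Phi}, and it is concave as a lower limit of concave functions. It is finite for small $r$, by \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:crude}. It equals $-\infty$ for $r>a$ by \eqref{eq:s3}, since then $L_n=-\infty$ eventually. Let $r_\alpha$ be the right endpoint of the interval on which it is finite. As a $[-\infty,\infty)$-valued function, $\Phi_-$ is continuous at every $r\ne r_\alpha$. Letting $\delta\downarrow0$ in \eqref{eq:s2} and \eqref{eq:s3} and using \eqref{eq:s1}, we conclude that $\lim_nL_n=\Phi_-(r)=\Phi[f](r)$ for all such $r$.
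\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} R. Adamczak, P. Pivovarov, P. Simanjuntak. Limit theorems for the volumes of small codimensional random sections of $\ell_p^n$-balls. arXiv:2206.14311.

\bibitem{APT} D. Alonso-Guti\'errez, J. Prochno, C. Th\"ale. Large deviations for high-dimensional random projections of $\ell_p^n$-balls. \emph{Adv. in Appl. Math.} 99 (2018), 1--35.

\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos, V. Milman. \emph{Asymptotic Geometric Analysis, Part I}. Amer. Math. Soc., 2015.

\bibitem{BCPS} J. Barbier, W.-K. Chen, D. Panchenko, M. S\'aenz. Performance of Bayesian linear regression in a model with mismatch. arXiv:2107.06936.

\bibitem{CCM} F. Camilli, P. Contucci, E. Mingione. The replica-symmetric formula for the Shcherbina--Tirozzi model. arXiv:2612.04291.

\bibitem{CD} F. Comets, A. Dembo. Ordered overlaps in disordered mean-field models. \emph{Probab. Theory Related Fields} 121 (2001).

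\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{DZ} A. Dembo, O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{GKR16} N. Gantert, S. S. Kim, K. Ramanan. Cram\'er's theorem is atypical. In \emph{Advances in the Mathematical Sciences}, Springer, 2016.

\bibitem{GKR17} N. Gantert, S. S. Kim, K. Ramanan. Large deviations for random projections of $\ell^p$ balls. \emph{Ann. Probab.} 45 (2017), 4419--4476.

\bibitem{GRR} N. Gantert, K. Ramanan, F. Rembart. Large deviations for weighted sums of stretched exponential random variables. \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{HMT} N. Halko, P.-G. Martinsson, J. A. Tropp. Finding structure with randomness. \emph{SIAM Rev.} 53 (2011), 217--288.

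\bibitem{HS} B. Helffer, J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem{KPT} Z. Kabluchko, J. Prochno, C. Th\"ale. A new look at random projections of the cube and general product measures. arXiv:1910.02676.

\bibitem{KLR} S. S. Kim, Y.-T. Liao, K. Ramanan. An asymptotic thin shell condition and large deviations for random multidimensional projections. \emph{Adv. in Appl. Math.} 134 (2022).

\bibitem{KR} S. S. Kim, K. Ramanan. Large deviation principles induced by the Stiefel manifold, and random multi-dimensional projections. arXiv:2105.04685.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan, R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, Springer, 2017.

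\bibitem{LRX} P. Lopatto, K. Ramanan, X. Xie. Quenched large deviation principles for random projections of $\ell_p^n$ balls. arXiv:2308.00649.

\bibitem{Nagaev} A. V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I. \emph{Theory Probab. Appl.} 14 (1969), 51--64.

\bibitem{OAI} OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{SZ} G. Schechtman, J. Zinn. On the volume of the intersection of two $L_p^n$ balls. \emph{Proc. Amer. Math. Soc.} 110 (1990), 217--224.

\bibitem{ST} M. Shcherbina, B. Tirozzi. Rigorous solution of the Gardner problem. \emph{Comm. Math. Phys.} 234 (2003), 383--422.

\bibitem{Tal} M. Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.

\bibitem{Vaaler} J. D. Vaaler. A geometric inequality with applications to linear forms. \emph{Pacific J. Math.} 83 (1979), 543--553.

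\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.

\end{thebibliography}

\end{document}
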